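\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.14in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Surface group amalgams and boundary curves of $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hruska--Stark--Tran that identifies the
$3$--manifold groups among the amalgams of two closed surface groups over powers
of simple closed curves. We use the Loop Theorem and the Compact Core Theorem in
place of coarse Alexander duality, and we treat all exponents with one argument.
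We also give a brief proof that these amalgams are virtually $3$--manifold groups.
\end{abstract}

\maketitle

\section{Introduction}

Amalgams of surface groups over cyclic subgroups are a natural testing ground for
the problem of recognizing $3$--manifold groups. Fix closed orientable surfaces
$S_g$ and $S_h$ of genus at least two, elements $a\in\pi_1(S_g)$ and
$b\in\pi_1(S_h)$ represented by essential simple closed curves, and integers
$1\le m\le n$. Following Hruska--Stark--Tran \cite{HST20}, we write $\cC_{m,n}$
for the family of all groups
\[
   G=\pi_1(S_g)*_{\la a^m=b^n\ra}\pi_1(S_h)
\]
that arise in this way. In this paper, we give a short proof of their
classification theorem. The $3$--manifolds in the statement may be noncompact or
non-orientable, and they may have boundary.

\begin{thm}[\cite{HST20}, Theorem~1.1]
\label{thm:main}
The amalgam $G\in\cC_{m,n}$ is a $3$--manifold group in the following cases and
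in no others:
\begin{enumerate}
 \item $m=n=1$;
 \item $m=1$, $n=2$, and the curve $b$ is non-separating;
 \item $m=n=2$, and both curves $a$ and $b$ are non-separating.
\end{enumerate}
\end{thm}

The obstruction disappears in a finite cover. We include a brief, independent
proof of this companion result.

\begin{thm}[\cite{HST20}, Theorem~1.2]
\label{thm:virtual}
For all $m\le n$, every group in $\cC_{m,n}$ is virtually a $3$--manifold group.
\end{thm}

Torsion-free hyperbolic groups that are $3$--manifold groups only virtually were
first found by Kapovich--Kleiner \cite{KK00}, who later developed coarse
Alexander duality \cite{KK05} and used it to obtain more examples. The one earlier
proof of Theorem~\ref{thm:main} that we know rests on this theory. In
\cite{HST20}, a hypothetical $3$--manifold is made aspherical by means of the
Sphere Theorem and the Poincar\'e Conjecture, and it is then doubled to give an
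action of $G$ on a coarse $PD(3)$ space. A contradiction is derived, in four
cases, from the cyclic order on a family of coarsely embedded half-planes. Two of
the cases need a naturality property of this order, which was established in a
sequel \cite{HST}. That method also excludes actions on coarse $PD(3)$ spaces
that are not manifolds, about which our argument says nothing.

\subsection{Methods of proof}

We study a single simple closed curve in the boundary of the manifold. If
$G=\pi_1(M)$ with $M$ compact, then a surface dual to the splitting of $G$
provides a simple closed curve in $\partial M$ that represents a positive power of
$a^m=b^n$ (Lemma~\ref{lem:curve}). On the other hand, suppose an
orientation-preserving element $t$ lies in a closed orientable surface subgroup.
In the cover with group $\la t\ra$, the surface unwraps to an annulus, along which
$t$ can be pushed out of every compact set. If a boundary curve of this cover
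represented $t^\ell$ with $\ell\ge2$, then attaching a $2$--handle along it would
give a manifold with group $\Z/\ell\Z$ and with essential loops outside every
compact set. The Compact Core Theorem forbids this (Lemma~\ref{lem:handle}).
Since $b^2$ preserves orientation, it follows that $n\le2$, and that $n=2$ only if
$b$ reverses orientation. A separating curve is null-homologous, so it cannot
reverse orientation.

The tools are classical. The dual surface construction is due to Stallings,
Epstein, and Waldhausen; see \cite[Proposition~2.3.1]{CS83}. Roots of peripheral
elements were studied by Shalen \cite{Sha75} and Jaco--Shalen \cite{JS76}, and
Proposition~\ref{prop:roots} is in the spirit of their work, although we use none
of their results. The $I$--bundle construction for the positive cases of
Theorem~\ref{thm:main} is that of \cite{HST20}, and the idea of thickening a
finite cover in Theorem~\ref{thm:virtual} comes from \cite{KK00,HST20}. Our
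contribution is the route to the obstruction.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and states the three facts we quote from
$3$--manifold topology. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:3man}, and Theorem~\ref{thm:virtual} in
Section~\ref{sec:virtual}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Surface group amalgams}

\begin{notation}
\label{not:X}
Write $A=\pi_1(S_g)$, $B=\pi_1(S_h)$, and $c=a^m=b^n$, so that
$G=A*_{\la c\ra}B$. Let $X$ be the complex obtained from $S_g\sqcup S_h$ by
attaching an annulus whose ends wind $m$ times around the curve $a$ and $n$ times
around the curve $b$. Then $\pi_1(X)=G$. The complex $X$ is aspherical, being a
graph of aspherical spaces with $\pi_1$--injective edge maps \cite{SW79}.
\end{notation}

The groups $A$ and $B$ are freely indecomposable and not cyclic. Hence each of
them fixes a vertex whenever it acts on a tree without inversions and with trivial
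edge stabilizers \cite{SW79}.

\subsection{$3$--manifold topology}

All $3$--manifolds are connected, and we work in the piecewise linear category, as
we may by Moise's theorem. The first two results below do not assume
orientability.

\begin{thm}[Compact Core Theorem, \cite{Sco73}]
\label{thm:core}
If $N$ is a $3$--manifold and $\pi_1(N)$ is finitely generated, then the interior
of $N$ contains a compact $3$--manifold $V$ for which $\pi_1(V)\to\pi_1(N)$ is an
isomorphism.
\end{thm}

\begin{thm}[Loop Theorem, see \cite{Hem76}, Chapters~4 and~6]
\label{thm:loop}
Let $F$ be a compact, two-sided, properly embedded surface in a $3$--manifold $M$.
If some component of $F$ is not $\pi_1$--injective, then there is an embedded disk
$D$ in the interior of $M$ such that $D\cap F=\partial D$ and $\partial D$ is
essential in $F$.
\end{thm}

The third is a standard consequence of Poincar\'e--Lefschetz duality.

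\begin{lem}[see \cite{Hem76}, Chapter~6]
\label{lem:spheres}
If $V$ is a compact orientable $3$--manifold and $H_1(V;\Z)$ is finite, then every
component of $\partial V$ is a sphere.
\end{lem}

\section{$3$--manifold groups}
\label{sec:3man}

In Section~\ref{sec:curve} we find a boundary curve, in Section~\ref{sec:roots} we
restrict its roots, and in Section~\ref{sec:class} we deduce the classification.

\subsection{A boundary curve from the splitting}
\label{sec:curve}

\begin{lem}
\label{lem:curve}
Let $G\in\cC_{m,n}$, and let $M$ be a compact $3$--manifold with $\pi_1(M)=G$.
Then some simple closed curve in $\partial M$ represents the conjugacy class of
$c^j$ for some $j\ge1$.
\end{lem}

\begin{proof}
Since $X$ is aspherical, there is a map $M\to X$ inducing the identity on $G$.
Make it transverse to the middle circle of the annulus in $X$. The preimage $F$ of
this circle is a compact, two-sided, properly embedded surface with the following
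property.
\begin{itemize}
 \item[$(*)$] The image in $G$ of the fundamental group of each component of $F$
 is conjugate into $\la c\ra$, and that of each component of $M\setminus F$ is
 conjugate into $A$ or $B$.
\end{itemize}
Compressing $F$ along a disk as in Theorem~\ref{thm:loop} preserves $(*)$. Indeed,
it changes $F$ by cutting along a circle and attaching disks, and it changes
$M\setminus F$ by cutting along a disk and attaching a $2$--handle; none of these
operations enlarges the image of a fundamental group. Each compression lowers the
sum of $(2-\chi)^2$ over the components of $F$. So we may assume that every
component of $F$ is $\pi_1$--injective, and hence has trivial or infinite cyclic
fundamental group.

Suppose that every component of $F$ is simply connected. By van Kampen's theorem,
cutting along $F$ splits $G$ as a graph of groups with trivial edge groups, and by
$(*)$ each vertex group is conjugate into $A$ or $B$. In the Bass--Serre tree of
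this splitting, $A$ fixes a vertex and $B$ fixes a vertex. The element $c\ne1$
fixes both vertices and fixes no edge, so they coincide. Thus $G=\la A,B\ra$ fixes
a vertex. This is impossible, since $A$ and $B$ are proper subgroups of $G$.

Therefore some component of $F$ has infinite cyclic fundamental group, and so is
an annulus or a M\"obius band. Any of its boundary circles, suitably oriented, is
the required curve.
\end{proof}

\subsection{Roots of boundary curves}
\label{sec:roots}

\begin{lem}
\label{lem:handle}
Let $N$ be an orientable $3$--manifold with $\pi_1(N)=\la t\ra\cong\Z$. Suppose
that for every compact set $K\subset N$, some loop in $N\setminus K$ represents
$t$. If a simple closed curve in $\partial N$ represents $t^\ell$ with $\ell\ge1$,
then $\ell=1$.
\end{lem}

\begin{proof}
The curve has an annular neighborhood in the orientable surface $\partial N$.
Attach a $2$--handle there to obtain an orientable $3$--manifold $N'$ with
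$\pi_1(N')=\la t\mid t^\ell\ra$. Let $V\subset N'$ be a compact core, as in
Theorem~\ref{thm:core}. Since $\pi_1(V)$ is finite, $\partial V$ is a union of
spheres by Lemma~\ref{lem:spheres}. By van Kampen's theorem, $\pi_1(N')$ is then
the free product of $\pi_1(V)$, the fundamental groups of the components of
$N'\setminus V$, and a free group. The first factor is already the whole group, so
the others are trivial. Hence every loop that misses $V$ is null-homotopic in
$N'$. By hypothesis, applied to $K=V\cap N$, one such loop represents $t$. Thus
$t=1$ in $\la t\mid t^\ell\ra$, and $\ell=1$.
\end{proof}

\begin{prop}
\label{prop:roots}
Let $M$ be a $3$--manifold with orientation character $w\colon\pi_1(M)\to\Z/2\Z$.
Let $S$ be a closed orientable surface with $\pi_1(S)\le\pi_1(M)$, and let
$x\in\pi_1(S)$ be nontrivial. If a simple closed curve $\sigma\subset\partial M$
represents the conjugacy class of $x^k$ with $k\ge1$, then either $k=1$, or $k=2$
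and $w(x)\ne0$.
\end{prop}

\begin{proof}
Set $t=x$ if $w(x)=0$, and set $t=x^2$ otherwise. As $x$ has infinite order, it
suffices to show that $t\in\la x^k\ra$. Let $p\colon N\to M$ be the cover with
$\pi_1(N)=\la t\ra$. It is orientable because $w(t)=0$.

Since $S$ is a $2$--complex, the inclusion $\pi_1(S)\le\pi_1(M)$ is induced by a
map $u\colon S\to M$. The pullback
\[
   u^*N=\{\,(y,z)\in S\times N \mid u(y)=p(z)\,\}
\]
is a covering space of $S$, and its projection to $N$ is proper because $S$ is
compact. The component containing the basepoint is the cover of $S$ with group
$\la t\ra$. Since $S$ is orientable, this component is an open annulus
$S^1\times\R$. The circles $S^1\times\{r\}$ therefore project to loops in $N$ that
represent $t$ and leave every compact set as $r\to\infty$. So
Lemma~\ref{lem:handle} applies to $N$.

Join $\sigma$ to the basepoint by a path so that it represents $x^k$, and lift
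this path to $N$, starting at the basepoint. Let $e\in\{1,2\}$ be least with
$x^{ke}\in\la t\ra$, and write $x^{ke}=t^\ell$. The component of $p^{-1}(\sigma)$
through the endpoint of the lifted path covers $\sigma$ with degree $e$. It is a
simple closed curve in $\partial N$ representing $t^\ell$. By
Lemma~\ref{lem:handle} we have $\ell=1$, so $t=x^{ke}\in\la x^k\ra$.
\end{proof}

\subsection{Classification theorem}
\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m\le n$, the three cases of the theorem together amount to the following
condition.
\begin{itemize}
 \item[$(**)$] Each of the exponents $m$ and $n$ is at most $2$, and if an
 exponent equals $2$, then the corresponding curve is non-separating.
\end{itemize}

\begin{center}
 {\it Construction of the manifold.}
\end{center}

Assume $(**)$, and let $(S,x,k)$ be either $(S_g,a,m)$ or $(S_h,b,n)$. Choose a
homomorphism $\phi\colon\pi_1(S)\to\{\pm1\}$ such that $\phi(x)$ has order $k$. For
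$k=1$ take the trivial homomorphism. For $k=2$ take the parity of the intersection
number with a curve that crosses the non-separating curve $x$ once. Form the
$I$--bundle $E=\bigl(\widetilde S\times[-1,1]\bigr)/\pi_1(S)$, where $\pi_1(S)$
acts on the interval through $\phi$. Then $\pi_1(E)=\pi_1(S)$, and
$\partial E\to S$ is the possibly disconnected double cover determined by $\phi$.
A component of the preimage of the curve $x$ is thus a simple closed curve
representing $x^k$, and it has an annular neighborhood in the orientable surface
$\partial E$. Glue the bundles over $S_g$ and $S_h$ along these annuli, matching
their oriented core curves. By van Kampen's theorem, the resulting $3$--manifold
has fundamental group $G$.

\begin{center}
 {\it The obstruction.}
\end{center}

Assume $G=\pi_1(M)$ for a $3$--manifold $M$. By Theorem~\ref{thm:core} we may take
$M$ compact, and we let $w$ be its orientation character. By
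Lemma~\ref{lem:curve}, some simple closed curve in $\partial M$ represents the
conjugacy class of $c^j=a^{mj}=b^{nj}$ with $j\ge1$.
Proposition~\ref{prop:roots}, applied to $b\in\pi_1(S_h)$, shows that $n\le2$ and
that $w(b)\ne0$ if $n=2$. A separating curve is null-homologous in $S_h$, and so
lies in the kernel of $w$. Hence $b$ is non-separating if $n=2$. The same
reasoning applies to $a\in\pi_1(S_g)$ and $m$, which proves $(**)$.
\end{proof}

\section{Virtual $3$--manifold groups}
\label{sec:virtual}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
We first map $A$ to a finite group $Q_A$ so that the image of $a$ has order $m$. If
$a$ is non-separating, use the intersection number modulo $m$ with a curve that
crosses it once. Otherwise, choose standard generators $x_1,y_1,\dots,x_g,y_g$
with $a=[x_1,y_1]\cdots[x_i,y_i]$ and $1\le i<g$. Let $Q_A$ be the Heisenberg
group modulo $m$, with generators $u,v$ whose commutator has order $m$. Send
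$(x_1,y_1)$ to $(u,v)$, send $(x_g,y_g)$ to $(v,u)$, and send the other generators
to $1$. Likewise, map $B$ to a finite group $Q_B$ so that the image of $b$ has
order $n$. Both maps kill $c$, so together they define a homomorphism
$G\to Q_A\times Q_B$. Let $X'\to X$ be the finite cover corresponding to its
kernel.

The annulus of $X$ lifts to $X'$, and the components of the preimages of the curves
$a$ and $b$ cover these curves with degrees $m$ and $n$ respectively. So $X'$
consists of closed orientable surfaces together with annuli whose ends are attached
by homeomorphisms to simple closed curves, any two of which are equal or disjoint.
Slide the ends onto disjoint parallel curves; this does not change the homotopy
type. Now replace each surface $\Sigma$ by $\Sigma\times[0,1]$, and replace each
annulus by its product with an interval, attached along disjoint annular
neighborhoods of these curves in the surfaces $\Sigma\times\{1\}$. The result is a
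compact $3$--manifold homotopy equivalent to $X'$.
\end{proof}

\end{document}
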